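\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,latexsym}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{note}[definition]{Note}
\newenvironment{pf}{\noindent{\it Proof:} }{\hfill $\Box$\par\medskip}

\def\F{\mathbb F}
\def\R{\mathbb R}
\def\C{\mathbb C}

\begin{document}
\title{Hermitian dual polar graphs, dual hyperovals, and partial spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper is about two kinds of sets of generators in the Hermitian polar space $H(2D-1,q^2)$ with $D\geq 2$:
(i) the dual hyperovals; (ii) the partial spreads.
Concerning (i), we show that a dual hyperoval exists if and only if $D=3$ and $q=2$.
This settles the existence problem, which was open for odd $D\geq 5$, and it leaves the Mathieu dual hyperoval as the only example.
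Concerning (ii), we show that for even $D\geq 4$ a partial spread has fewer than $2q^{2D-2}+q^{5D/3}$ members.
For prime $q$ the previous bounds have order $q^{2D-1}$.
Our main tool is a nonlinear inequality for the inner distribution of a set of vertices in the dual polar graph.
To get it we represent the vertices by complex vectors whose tensor squares are fixed by a unitary group of degree two.
\end{abstract}

\section{Introduction}

In this paper we treat two extremal problems from finite geometry.
Both concern sets of mutually equidistant vertices in a {\it Hermitian dual polar graph} \cite{bcn}.
The first problem is to decide when the graph contains a {\it dual hyperoval} \cite{delfra,sheekey,yoshiara-survey}.
The second is to find the largest size of a {\it partial spread} \cite{ihringer,isx,vanhove09}.
We solve the first problem and lower the exponent in the upper bound for the second.
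Before giving the statements we define the objects involved, starting with the graph.

Fix a prime power $q$ and an integer $D\geq 2$.
Let $U$ be a $2D$-dimensional vector space over $\F_{q^2}$ that carries a nondegenerate Hermitian form.
The totally isotropic subspaces of $U$ make up the polar space $H(2D-1,q^2)$.
Those of dimension $1$ are its {\it points}.
The maximal ones have dimension $D$ and are its {\it generators}.
The dual polar graph $\Gamma={}^2A_{2D-1}(q)$ has the set $X$ of generators as its vertex set, and two generators are joined when they share a subspace of dimension $D-1$.
The distance in $\Gamma$ is given by $\partial(x,y)=D-\dim(x\cap y)$ \cite[Section~9.4]{bcn}.

\begin{definition}\label{def:dho}\rm \cite{yoshiara-survey}
A nonempty set $Y\subseteq X$ is a {\it dual arc} provided that (i), (ii) hold.
\begin{enumerate}
\item[(i)] Any two distinct members of $Y$ intersect in a point.
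\item[(ii)] No point is contained in three members of $Y$.
\end{enumerate}
A member of a dual arc meets the other members in distinct points, so
\begin{equation}\label{eq:dhosize}
|Y|\leq \frac{q^{2D}-1}{q^2-1}+1.
\end{equation}
A {\it dual hyperoval} is a dual arc that attains this bound.
\end{definition}

The same definition can be made in any classical polar space, and there is a body of work on which polar spaces contain a dual hyperoval.
Over $\F_2$ there are examples in the hyperbolic and symplectic spaces of every odd rank \cite{dk,yoshiara-polar}.
For elliptic and parabolic examples see \cite{dempwolff}.
In the Hermitian spaces one example is known.
It consists of $22$ planes in $H(5,4)$, admits the Mathieu group $M_{22}$, and is called the {\it Mathieu dual hyperoval}.
By work of Del Fra \cite{delfra} there is no other example with $D=3$; see \cite[Section~2]{sheekey}.
In response to a question of Yoshiara \cite[Problem~4.7]{yoshiara-survey}, Sheekey \cite{sheekey} showed that there is no example with $D$ even.
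To our knowledge the case of odd $D\geq 5$ has remained open.
Our first main result completes the classification.

\begin{theorem}\label{thm:dho}
The polar space $H(2D-1,q^2)$ contains a dual hyperoval if and only if $D=3$ and $q=2$.
\end{theorem}

In view of \cite{delfra}, the Mathieu dual hyperoval is therefore the only dual hyperoval in these spaces.
Our second main result shows that for large $q$ a dual arc falls well short of (\ref{eq:dhosize}).
For even $D$ it was already known that $|Y|\leq q^{D-1}+1$ \cite{sheekey}.

\begin{theorem}\label{thm:arc}
Assume that $D$ is odd and $q\geq 3$.
Then every dual arc $Y$ in $H(2D-1,q^2)$ satisfies
\[
|Y|\leq \frac{2q^{2D-2}}{(q+1)(q-2)}+3q^{5(D-1)/3}.
\]
\end{theorem}

We turn to the second problem.

\begin{definition}\rm
A nonempty set $Y\subseteq X$ is a {\it partial spread} provided that any two distinct members of $Y$ have zero intersection.
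\end{definition}

Partial spreads of size $q^D+1$ exist for all $D$ and $q$ \cite{ace}.
Vanhove \cite{vanhove09} proved that this size is the maximum when $D$ is odd.
For even $D$ the maximum is unknown in general.
Ihringer \cite{ihringer} obtained the upper bound
\begin{equation}\label{eq:m}
m=\frac{q^{2D}+q}{q+1},
\end{equation}
which has order $q^{2D-1}$.
For $q=p^h$ with $p$ prime, Ihringer, Sin and Xiang \cite{isx} obtained the upper bound
\begin{equation}\label{eq:isx}
\left(\frac{p^{2D}+p}{p+1}\right)^h+1,
\end{equation}
which is smaller than $m$ when $h>1$.
Our third main result is as follows.

\begin{theorem}\label{thm:spread}
Assume that $D$ is even and $D\geq 4$.
Then every partial spread $Y$ in $H(2D-1,q^2)$ satisfies
\[
|Y|<2q^{2D-2}+q^{5D/3}.
\]
In particular $|Y|<3q^{2D-2}$ when $D\geq 6$.
\end{theorem}

The quantity (\ref{eq:isx}) exceeds $q^{2D-1-\log_p(1+1/p)}$, and hence it exceeds $q^{2D-8/5}$.
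So for $D\geq 6$, Theorem \ref{thm:spread} has a smaller exponent than (\ref{eq:m}) and (\ref{eq:isx}) in every characteristic.
For $D=4$ it has a smaller exponent in every odd characteristic.
Theorem \ref{thm:spread} does not determine the order of magnitude of the largest partial spread, and that question remains open.

We next describe the inequality behind these theorems.
For a nonempty set $Y\subseteq X$ define
\begin{equation}\label{eq:s}
s_1=\frac{1}{|Y|^2}\sum_{x,y\in Y}(-q)^{-\partial(x,y)},
\qquad
s_2=\frac{1}{|Y|^2}\sum_{x,y\in Y}q^{-2\partial(x,y)}.
\end{equation}
The results of Sheekey and Vanhove quoted above come from the Delsarte inequality $s_1\geq 0$.
That inequality gives no information when all distances in $Y$ are even, and this is what happens in the cases left open.
Our fourth main result bounds $s_1$ from the other side.

\begin{theorem}\label{thm:ineq}
Let $Y\subseteq X$ be a nonempty set with $s_1>0$, and suppose that each point is contained in at most $r$ members of $Y$.
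Define
\begin{equation}\label{eq:K}
\kappa=\frac{2}{q(q-1)},\qquad
\varepsilon=\sqrt{\frac{1}{s_1}\left(\frac{1}{q^{2D}}+\frac{r}{|Y|}\right)},\qquad
K=\kappa+(1-\kappa)\varepsilon.
\end{equation}
Then {\rm (i), (ii)} below hold, with $m$ as in {\rm (\ref{eq:m})}.
\begin{enumerate}
\item[\rm (i)] $s_1^2\leq s_2K$.
\item[\rm (ii)] If $s_1\geq m^{-1}$ then $(s_1-m^{-1})^2\leq (s_2-m^{-1})(K-m^{-1})$.
\end{enumerate}
\end{theorem}

We say a few words about the proof and the origin of its ingredients.
We represent each generator $x$ by a unit vector $e_x$ in the space of the Weil representation \cite{gerardin}.
The Gram matrix of these vectors is a multiple of the primitive idempotent of $\Gamma$ used in \cite{ihringer,vanhove09}.
The vectors $e_x\otimes e_x$ are all fixed by a unitary group $G$ of degree two.
In the language of quantum information the $e_x$ are stabilizer states, and symmetries of this kind for their tensor powers were studied by Gross, Nezami and Walter \cite{gnw}.
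Let $w$ be the unit vector in the direction of $\sum_{y\in Y}e_y$.
If $s_1^2/s_2$ is large, then $w\otimes w$ has a large $G$-invariant component.
If few members of $Y$ pass through any one point, then that component is small.
For the second assertion we use a unitary version of the beam splitter identity of Bu, Gu and Jaffe \cite{bgj}.
We give proofs of all these ingredients.

Here is the plan of the paper.
Section 2 sets up coordinates for $\Gamma$.
Sections 3--5 introduce the vectors $e_x$, some operators $W_v$, and the group $G$.
Section 6 contains the proof of Theorem \ref{thm:ineq}.
In Section 7 we prove Theorem \ref{thm:arc} and exclude dual hyperovals for $q\geq 3$.
The case $q=2$ needs a separate arithmetic argument, and with it we finish the proof of Theorem \ref{thm:dho} in Section 8.
Section 9 contains the proof of Theorem \ref{thm:spread}.

\section{Hermitian dual polar graphs; preliminaries}

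We first choose coordinates.
Write $\F=\F_{q^2}$ and $P=\F^D$, and abbreviate
\[
N=|P|=q^{2D}.
\]
For $u,u'\in P$ write $u\cdot u'=\sum_{i=1}^D u_i(u'_i)^q$.
We take $U=P\oplus P$ with the form
\[
B\bigl((u,\xi),(u',\xi')\bigr)=\xi\cdot u'-u\cdot\xi'.
\]
If $0\neq\iota\in\F$ satisfies $\iota^q=-\iota$, then $\iota B$ is a nondegenerate Hermitian form.
All such forms on $U$ are equivalent.
So we may identify $X$ with the set of maximal totally isotropic subspaces for $B$.
Each $x\in X$ has $N$ elements and is its own orthogonal complement with respect to $B$.

\begin{definition}\rm
For $x\in X$ let $P_x$ be the image of $x$ under the map $U\to P$, $(u,\xi)\mapsto u$.
\end{definition}

\begin{lemma}\label{lem:hx}
For each $x\in X$ there is a Hermitian form $h_x$ on $P_x$ such that
\[
x=\{(u,\xi)\mid u\in P_x,\ \xi\in P,\ \xi\cdot u'=h_x(u,u') \mbox{ for all } u'\in P_x\}.
\]
\end{lemma}

\begin{pf}
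Since $x$ is its own orthogonal complement, $(0,\xi)\in x$ if and only if $\xi\cdot u'=0$ for all $u'\in P_x$.
So for $u\in P_x$, the vectors $\xi$ with $(u,\xi)\in x$ form one coset of $P_x^\perp$.
For $u'\in P_x$ the scalar $\xi\cdot u'$ is constant on this coset, and we call it $h_x(u,u')$.
This gives the stated description of $x$, and $h_x$ is sesquilinear.
For $(u,\xi),(u',\xi')\in x$ we have $\xi\cdot u'=u\cdot\xi'=(\xi'\cdot u)^q$.
Hence $h_x(u,u')=h_x(u',u)^q$.
\end{pf}

\begin{lemma}\label{lem:dist}
Pick $x,y\in X$.
Let $n$ be the dimension of $P_x\cap P_y$, and let $\ell$ be the rank of $h_x-h_y$ on $P_x\cap P_y$.
Then
\[
\partial(x,y)=\dim P_x+\dim P_y-2n+\ell.
\]
\end{lemma}

\begin{pf}
Pick $u\in P_x\cap P_y$.
By Lemma \ref{lem:hx}, there exists $\xi$ with $(u,\xi)\in x\cap y$ if and only if the semilinear functionals $h_x(u,\cdot)$ on $P_x$ and $h_y(u,\cdot)$ on $P_y$ have a common extension to $P$.
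This happens exactly when they agree on $P_x\cap P_y$, that is, when $u$ is in the radical of $h_x-h_y$.
In that case the admissible $\xi$ form a coset of $(P_x+P_y)^\perp$.
Consequently
\[
\dim(x\cap y)=(n-\ell)+D-(\dim P_x+\dim P_y-n).
\]
Subtracting this from $D$ gives the formula.
\end{pf}

\section{The vectors $e_x$}

Let $V=\C^P$ be the space of complex functions on $P$, with the inner product $\langle f,f'\rangle=\sum_{u\in P}f(u)\overline{f'(u)}$.
In this section we attach a vector of $V$ to each vertex of $\Gamma$.
From now on $\psi$ is a fixed nontrivial character of the additive group of $\F_q$.

\begin{definition}\label{def:ex}\rm
For $x\in X$ define $e_x\in V$ by
\[
e_x(u)=
\begin{cases}
(-q)^{-\dim P_x}\,\psi\bigl(h_x(u,u)\bigr) &\mbox{if } u\in P_x,\\
0 &\mbox{if } u\notin P_x.
\end{cases}
\]
\end{definition}

\begin{lemma}\label{lem:gram}
For $x,y\in X$ we have $\langle e_x,e_y\rangle=(-q)^{-\partial(x,y)}$.
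\end{lemma}

\begin{pf}
The norm $\alpha\mapsto\alpha^{q+1}$ takes each nonzero value in $\F_q$ exactly $q+1$ times.
So for $0\neq c\in\F_q$,
\[
\sum_{\alpha\in\F}\psi(c\alpha^{q+1})=1-(q+1)=-q.
\]
Take $n,\ell$ as in Lemma \ref{lem:dist} and diagonalize the Hermitian form $h_x-h_y$ on $P_x\cap P_y$.
This yields
\[
\sum_{u\in P_x\cap P_y}\psi\bigl(h_x(u,u)-h_y(u,u)\bigr)=(-q)^\ell q^{2(n-\ell)}=(-q)^{2n-\ell}.
\]
Now multiply by $(-q)^{-\dim P_x-\dim P_y}$ and apply Lemma \ref{lem:dist}.
\end{pf}

\begin{definition}\rm
Let $V_0$ be the subspace of those $f\in V$ such that $f(\alpha u)=f(u)$ for all $u\in P$ and all $\alpha\in\F$ with $\alpha^{q+1}=1$.
Let $V_\R$ be the real span of $\{e_x\mid x\in X\}$.
\end{definition}

\begin{lemma}\label{lem:V0}
The spaces $V_0$, $V_\R$ have the following properties.
\begin{enumerate}
\item[\rm (i)] $V_\R\subseteq V_0$ and $\dim V_0=m$.
\item[\rm (ii)] $\langle f,f'\rangle$ is real for all $f,f'\in V_\R$.
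\item[\rm (iii)] If $f\in V_\R$ and $\eta\in\F$ satisfies $\eta^{q+1}=-1$, then $f(\eta u)=\overline{f(u)}$ for all $u\in P$.
\end{enumerate}
\end{lemma}

\begin{pf}
We have $h_x(\alpha u,\alpha u)=\alpha^{q+1}h_x(u,u)$, which gives (iii) and the inclusion in (i).
The $q+1$ scalars of norm $1$ act freely on $P\setminus\{0\}$, so $\dim V_0=1+(N-1)/(q+1)=m$.
Part (ii) comes from Lemma \ref{lem:gram}.
\end{pf}

\noindent
At this point we can recover two known bounds that will be needed later.

\begin{lemma}\label{lem:known}{\rm \cite{ihringer,vanhove11}}
Let $d$ be a positive integer, and let $Y\subseteq X$ be a nonempty set in which any two distinct members are at distance $d$.
\begin{enumerate}
\item[\rm (i)] If $d$ is odd then $|Y|\leq q^d+1$.
\item[\rm (ii)] If $d$ is even then the vectors $\{e_y\}_{y\in Y}$ are linearly independent, and $|Y|\leq m$.
\end{enumerate}
\end{lemma}

\begin{pf}
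Put $c=(-q)^{-d}$.
The Gram matrix of $\{e_y\}_{y\in Y}$ is $(1-c)I+cJ$, where $J$ is the all ones matrix.
It has the eigenvalue $1+(|Y|-1)c$, which must be nonnegative, and this gives (i).
If $d$ is even then $0<c<1$, so the Gram matrix is positive definite.
Together with Lemma \ref{lem:V0}(i) this gives (ii).
\end{pf}

\section{The operators $W_v$}

In this section we recall the Weyl operators on $V$, and we use them to expand the projection onto $e_x$.
Define $\chi(\alpha)=\psi(\alpha+\alpha^q)$ for $\alpha\in\F$.
This is a nontrivial additive character of $\F$.

\begin{definition}\label{def:W}\rm
For $v=(a,\xi)\in U$ define a unitary operator $W_v$ on $V$ by
\[
(W_vf)(u)=\chi(\xi\cdot u)f(u-a)\qquad (f\in V,\ u\in P).
\]
For $f\in V$ and $v\in U$ put $\rho_f(v)=\langle W_vf,f\rangle$.
\end{definition}

\begin{lemma}\label{lem:parseval}
Let $f\in V$ be a unit vector.
Then the orthogonal projection from $V$ onto $\C f$ is $N^{-1}\sum_{v\in U}\overline{\rho_f(v)}\,W_v$.
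Moreover
\begin{equation}\label{eq:parseval}
\sum_{v\in U}|\rho_f(v)|^2=N.
\end{equation}
\end{lemma}

\begin{pf}
Give ${\rm End}(V)$ the inner product ${\rm tr}(M_1M_2^\dagger)$, where $\dagger$ is the adjoint.
Take $v=(a,\xi)$ and $v'=(a',\xi')$ in $U$.
If $a\neq a'$ then the matrices of $W_v$, $W_{v'}$ have disjoint supports.
If $a=a'$ then their inner product is $\sum_{u\in P}\chi((\xi-\xi')\cdot u)$, which is $N$ for $\xi=\xi'$ and $0$ otherwise.
So the $N^2$ operators $W_v$ form an orthogonal basis of ${\rm End}(V)$, each with square norm $N$.
The projection $E$ onto $\C f$ satisfies ${\rm tr}(EW_v^\dagger)=\overline{\rho_f(v)}$, which gives the expansion.
Equation (\ref{eq:parseval}) expresses the fact that ${\rm tr}(EE^\dagger)=1$.
\end{pf}

\begin{lemma}\label{lem:Ex}
For $x\in X$ let $E_x$ be the orthogonal projection from $V$ onto $\C e_x$.
Then there are complex scalars $\{c_v\}_{v\in x}$ of modulus $1$ such that
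\[
E_x=\frac1N\sum_{v\in x}c_vW_v.
\]
\end{lemma}

\begin{pf}
Pick $v=(a,\xi)\in x$.
Then $a\in P_x$, so $W_ve_x$ vanishes outside $P_x$.
For $u\in P_x$ we have $h_x(a,u)=\xi\cdot u$, and therefore
\[
h_x(u-a,u-a)=h_x(u,u)-\xi\cdot u-(\xi\cdot u)^q+h_x(a,a).
\]
This shows that $W_ve_x=\psi(h_x(a,a))e_x$.
Hence $|\rho_{e_x}(v)|=1$ for each of the $N$ vectors $v\in x$.
By (\ref{eq:parseval}) the function $\rho_{e_x}$ vanishes outside $x$.
Now use the expansion in Lemma \ref{lem:parseval}.
\end{pf}

\section{The group $G$ and the vector $\Omega$}

We identify $V\otimes V$ with the space of complex functions on $P\times P$.
In this section we introduce a group that acts on this space, and we exhibit some of its fixed vectors.

\begin{definition}\label{def:G}\rm
Let $G$ be the group of invertible matrices
\begin{equation}\label{eq:g}
g=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}
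\quad\mbox{over $\F$ such that}\quad
g^{-1}=\begin{pmatrix}\alpha^q&\gamma^q\\ \beta^q&\delta^q\end{pmatrix}.
\end{equation}
Let $G_0$ be the subgroup of monomial matrices in $G$.
The group $G$ acts on $P\times P$ by $g(u_1,u_2)=(\alpha u_1+\beta u_2,\gamma u_1+\delta u_2)$.
It acts unitarily on $V\otimes V$ by $(gF)(z)=F(g^{-1}z)$ for $z\in P\times P$.
\end{definition}

\begin{lemma}\label{lem:G0}
The subgroup $G_0$ has the following properties.
\begin{enumerate}
\item[\rm (i)] $|G_0|/|G|=\kappa$, with $\kappa$ as in {\rm (\ref{eq:K})}.
\item[\rm (ii)] A matrix in $G\setminus G_0$ has no zero entry.
\item[\rm (iii)] $G_0$ fixes $f\otimes f$ for all $f\in V_0$.
\end{enumerate}
\end{lemma}

\begin{pf}
The group $G$ is the general unitary group of degree two, of order $q(q+1)(q^2-1)$.
A monomial matrix is in $G$ exactly when its two nonzero entries have norm $1$.
This gives (iii).
It also gives $|G_0|=2(q+1)^2$, and hence (i).
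If a matrix in $G$ has a zero entry, then orthogonality of the rows forces the diagonally opposite entry to be zero.
This gives (ii).
\end{pf}

\begin{lemma}\label{lem:fix}
For all $x\in X$ the group $G$ fixes $e_x\otimes e_x$.
\end{lemma}

\begin{pf}
The support of $e_x\otimes e_x$ is $P_x\times P_x$, and this set is $G$-invariant.
On it, the value of $e_x\otimes e_x$ at $(u_1,u_2)$ depends only on $h_x(u_1,u_1)+h_x(u_2,u_2)$.
This sum is unchanged by the matrix $g$ in (\ref{eq:g}), because
\[
\alpha^{q+1}+\gamma^{q+1}=\beta^{q+1}+\delta^{q+1}=1,\qquad \alpha\beta^q+\gamma\delta^q=0.
\]
So $g$ fixes $e_x\otimes e_x$.
\end{pf}

\noindent
The next identity is the unitary version of the one for discrete beam splitters in \cite{bgj}.

\begin{lemma}\label{lem:split}
For $g\in G$ as in {\rm (\ref{eq:g})} and for $v\in U$,
\[
g^{-1}(W_v\otimes I)g=W_{\alpha^qv}\otimes W_{\beta^qv}.
\]
\end{lemma}

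\begin{pf}
Write $v=(a,\xi)$.
Apply the left-hand side to $F\in V\otimes V$ and evaluate at $z=(u_1,u_2)$.
The value is
\[
\chi\bigl(\xi\cdot(\alpha u_1+\beta u_2)\bigr)\,F\bigl(z-g^{-1}(a,0)\bigr).
\]
Here $\xi\cdot(\alpha u_1+\beta u_2)=(\alpha^q\xi)\cdot u_1+(\beta^q\xi)\cdot u_2$ and $g^{-1}(a,0)=(\alpha^qa,\beta^qa)$.
By Definition \ref{def:W} the right-hand side gives the same value.
\end{pf}

\begin{definition}\rm
Let $Z$ be the set of pairs $(u,\eta u)$ with $0\neq u\in P$ and $\eta\in\F$, $\eta^{q+1}=-1$.
Let $\Omega\in V\otimes V$ be the function that takes the value $1$ at $(0,0)$, the value $(q+1)^{-1}$ on $Z$, and the value $0$ elsewhere.
\end{definition}

\begin{lemma}\label{lem:Omega}
The vector $\Omega$ has the following properties.
\begin{enumerate}
\item[\rm (i)] $G$ fixes $\Omega$.
\item[\rm (ii)] $\|\Omega\|^2=m$.
\item[\rm (iii)] $\langle f\otimes f,\Omega\rangle=\|f\|^2$ for all $f\in V_\R$.
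\end{enumerate}
\end{lemma}

\begin{pf}
(i) The set $Z$ consists of the pairs $(\lambda u,\mu u)$, where $u\neq 0$ and $(\lambda,\mu)$ is a nonzero vector in $\F^2$ with $\lambda^{q+1}+\mu^{q+1}=0$.
The group $G$ permutes these vectors $(\lambda,\mu)$, so it preserves $Z$.\\
(ii) We have $|Z|=(N-1)(q+1)$, so $\|\Omega\|^2=1+(N-1)/(q+1)=m$.\\
(iii) The inner product equals $(q+1)^{-1}\sum_\eta\sum_{u\in P}f(u)f(\eta u)$, where $\eta$ ranges over the $q+1$ scalars of norm $-1$.
By Lemma \ref{lem:V0}(iii) each inner sum is $\|f\|^2$.
\end{pf}

\section{An inequality for the inner distribution}

Our goal in this section is Theorem \ref{thm:ineq}.
Until the end of the section, $Y$ and $r$ are as in that theorem and $k=|Y|$.
By Lemma \ref{lem:gram} the vector $k^{-1}\sum_{y\in Y}e_y$ has square norm $s_1$.

\begin{definition}\label{def:wST}\rm
Define
\[
w=\frac{1}{k\sqrt{s_1}}\sum_{y\in Y}e_y,\qquad
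S=\frac1k\sum_{y\in Y}e_y\otimes e_y,\qquad
T=\frac{1}{|G|}\sum_{g\in G}g(w\otimes w).
\]
Thus $w$ is a unit vector in $V_\R$, and $T$ is the orthogonal projection of $w\otimes w$ onto the space of vectors fixed by $G$.
\end{definition}

\begin{lemma}\label{lem:ST}
The vectors $S$, $T$ satisfy {\rm (i)--(iii)} below.
\begin{enumerate}
\item[\rm (i)] $\|S\|^2=s_2$.
\item[\rm (ii)] $\langle S,T\rangle$ is real and $\langle S,T\rangle\geq s_1$.
\item[\rm (iii)] $\langle S,\Omega\rangle=\langle T,\Omega\rangle=1$.
\end{enumerate}
\end{lemma}

\begin{pf}
(i) By Lemma \ref{lem:gram} we have $\langle e_x\otimes e_x,e_y\otimes e_y\rangle=q^{-2\partial(x,y)}$.\\
(ii) By Lemma \ref{lem:fix} the group $G$ fixes $S$, so $\langle S,T\rangle=\langle S,w\otimes w\rangle$.
The scalars $\langle e_y,w\rangle$ are real by Lemma \ref{lem:V0}(ii).
Hence
\[
\langle S,w\otimes w\rangle=\frac1k\sum_{y\in Y}\langle e_y,w\rangle^2
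\geq\Biggl(\frac1k\sum_{y\in Y}\langle e_y,w\rangle\Biggr)^2=s_1.
\]
(iii) By Lemma \ref{lem:Omega}(i) we have $\langle T,\Omega\rangle=\langle w\otimes w,\Omega\rangle$.
Apply Lemma \ref{lem:Omega}(iii) to the unit vectors $w$ and $e_y$.
\end{pf}

\noindent
It remains to bound the length of $T$.
This is the step that uses the hypothesis on points.

\begin{proposition}\label{prop:small}
For all $g\in G\setminus G_0$ we have $|\langle g(w\otimes w),w\otimes w\rangle|\leq\varepsilon$.
\end{proposition}

\begin{pf}
Write $g$ as in (\ref{eq:g}), and abbreviate $F=g(w\otimes w)$ and $\rho=\rho_w$.
Expand the first factor of $w\otimes w$ using Definition \ref{def:wST}.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:step1}
|\langle F,w\otimes w\rangle|^2
=\frac{1}{s_1}\Biggl|\frac1k\sum_{y\in Y}\langle F,e_y\otimes w\rangle\Biggr|^2
\leq\frac{1}{s_1k}\sum_{y\in Y}|\langle F,e_y\otimes w\rangle|^2.
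\end{equation}
Pick $y\in Y$.
The unit vector $e_y\otimes w$ is in the image of the orthogonal projection $E_y\otimes I$.
Using this, then Lemma \ref{lem:Ex}, and then Lemma \ref{lem:split}, we get
\begin{align*}
|\langle F,e_y\otimes w\rangle|^2
&\leq\langle (E_y\otimes I)F,F\rangle\\
&\leq\frac1N\sum_{v\in y}|\langle (W_v\otimes I)F,F\rangle|
=\frac1N\sum_{v\in y}|\rho(\alpha^qv)|\,|\rho(\beta^qv)|.
\end{align*}
We average this over $y\in Y$.
The zero vector is in every member of $Y$, and $\rho(0)=1$.
A nonzero vector of $U$ is in at most $r$ members of $Y$.
Therefore
\begin{equation}\label{eq:step2}
\frac1k\sum_{y\in Y}|\langle F,e_y\otimes w\rangle|^2
\leq\frac1N+\frac{r}{kN}\sum_{v\in U}|\rho(\alpha^qv)|\,|\rho(\beta^qv)|.
\end{equation}
By Lemma \ref{lem:G0}(ii) both $\alpha$ and $\beta$ are nonzero, so $v\mapsto\alpha^qv$ and $v\mapsto\beta^qv$ are permutations of $U$.
By the Cauchy--Schwarz inequality and (\ref{eq:parseval}), the sum over $U$ in (\ref{eq:step2}) is at most $N$.
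So the right-hand side of (\ref{eq:step1}) is at most $s_1^{-1}(N^{-1}+r/k)=\varepsilon^2$.
\end{pf}

\begin{corollary}\label{cor:T}
We have $\|T\|^2\leq K$.
\end{corollary}

\begin{pf}
Since $T$ is an orthogonal projection of $w\otimes w$,
\[
\|T\|^2=\langle T,w\otimes w\rangle=\frac{1}{|G|}\sum_{g\in G}\langle g(w\otimes w),w\otimes w\rangle.
\]
By Lemma \ref{lem:G0} the summands with $g\in G_0$ are equal to $1$, and they make up a proportion $\kappa$ of all the summands.
By Proposition \ref{prop:small} each of the others has modulus at most $\varepsilon$.
\end{pf}

\noindent{\it Proof of Theorem \ref{thm:ineq}:}
(i) By Lemma \ref{lem:ST} and Corollary \ref{cor:T},
\[
s_1^2\leq\langle S,T\rangle^2\leq\|S\|^2\|T\|^2\leq s_2K.
\]
(ii) Put $S'=S-m^{-1}\Omega$ and $T'=T-m^{-1}\Omega$.
By Lemma \ref{lem:Omega}(ii), Lemma \ref{lem:ST} and Corollary \ref{cor:T},
\[
\langle S',T'\rangle\geq s_1-m^{-1}\geq 0,\qquad
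\|S'\|^2=s_2-m^{-1},\qquad
\|T'\|^2\leq K-m^{-1}.
\]
Apply the Cauchy--Schwarz inequality to $S'$ and $T'$.
\hfill $\Box$

\begin{note}\rm
The Mathieu dual hyperoval gives equality in Theorem \ref{thm:ineq}(ii).
There $m=22$, $K=1$, $s_1=25/88$ and $s_2=37/352$, and each side is $(21/88)^2$.
\end{note}

\section{Dual arcs and dual hyperovals for $q\geq 3$}

In this section and the next we abbreviate
\[
t=q^{D-1}.
\]
We begin by disposing of even $D$, for any $q$.

\begin{lemma}\label{lem:odd}{\rm \cite{sheekey}}
If $H(2D-1,q^2)$ contains a dual hyperoval, then $D$ is odd.
\end{lemma}

\begin{pf}
A dual hyperoval has $2+q^2+q^4+\cdots+t^2$ members, at mutual distance $D-1$.
This number exceeds $t+1$, so $D-1$ is even by Lemma \ref{lem:known}(i).
\end{pf}

\noindent
Now assume that $D$ is odd and $q\geq 3$, and let $Y$ be a dual arc of size $k$.
From (\ref{eq:s}) we obtain
\begin{equation}\label{eq:arc-s}
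s_1=\frac{k-1+t}{kt}\geq\frac1t,\qquad
s_2=\frac{k-1+t^2}{kt^2}\leq\frac{k+t^2}{kt^2}.
\end{equation}
We apply Theorem \ref{thm:ineq}(i) with $r=2$.
It gives
\begin{equation}\label{eq:arc-K}
\frac{k}{k+t^2}\leq\frac{s_1^2}{s_2}\leq K=\kappa+(1-\kappa)\varepsilon,
\qquad\mbox{where}\quad
\varepsilon^2\leq t\left(\frac1N+\frac2k\right).
\end{equation}

\begin{proposition}\label{prop:q3}
For $q\geq 3$ there is no dual hyperoval in $H(2D-1,q^2)$.
\end{proposition}

\begin{pf}
Suppose that $Y$ is a dual hyperoval.
Then $D$ is odd by Lemma \ref{lem:odd}.
We have $k>t^2$ and $N=q^2t^2\geq 9t^2$, so (\ref{eq:arc-K}) gives
\[
K>\frac12,\qquad \varepsilon^2<\frac{19}{9t}.
\]
Note that $K=1-(1-\kappa)(1-\varepsilon)$.
There are three cases, and each leads to a contradiction.\\
Case $D\geq 5$: Here $t\geq 81$, so $\varepsilon^2<19/729<1/36$.
Also $\kappa\leq 1/3$.
Hence $K<1-\frac23\cdot\frac56<\frac12$.\\
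Case $D=3$ and $q\geq 4$: Here $t\geq 16$, so $\varepsilon^2<19/144<4/25$.
Also $\kappa\leq 1/6$.
Hence $K<1-\frac56\cdot\frac35=\frac12$.\\
Case $D=3$ and $q=3$: Here $t=9$, $k=92$, $N=729$ and $\kappa=1/3$.
From (\ref{eq:K}) and (\ref{eq:arc-s}) we compute
\[
s_1=\frac{25}{207},\qquad \frac{s_1^2}{s_2}=\frac{625}{989},\qquad
\varepsilon^2=\frac{31}{162}<\Bigl(\frac49\Bigr)^2.
\]
Hence $K<\frac13+\frac23\cdot\frac49=\frac{17}{27}<\frac{625}{989}$, against (\ref{eq:arc-K}).
\end{pf}

\noindent{\it Proof of Theorem \ref{thm:arc}:}
We may assume that $k\geq 3t^{5/3}$.
Since $q\geq 3$ we have $\kappa<1$.
Multiply the first chain in (\ref{eq:arc-K}) by $k+t^2$, subtract $\kappa k$, and divide by $1-\kappa$.
This gives
\[
k\leq\frac{\kappa}{1-\kappa}\,t^2+\varepsilon(k+t^2)=\frac{2t^2}{(q+1)(q-2)}+\varepsilon(k+t^2).
\]
By (\ref{eq:dhosize}) we have $k\leq 2t^2\leq N$.
So $k+t^2\leq 3t^2$ and $\varepsilon^2\leq 3t/k\leq t^{-2/3}$.
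Therefore $\varepsilon(k+t^2)\leq 3t^{5/3}$, as required.
\hfill $\Box$

\section{Dual hyperovals for $q=2$}

For $q=2$ we have $G=G_0$ and $K=1$, so the method of the previous section does not apply.
On the other hand, a dual hyperoval now has exactly $m$ members, and so it supplies a basis of $V_0$.
We compare the Gram determinant of this basis with that of another basis.
This is in the spirit of the classical argument for symmetric designs with an even number of points \cite{cr}.

\begin{lemma}\label{lem:square}
Assume that $H(2D-1,4)$ contains a dual hyperoval.
Then $(t-1)(t+1)(4t-1)$ is a perfect square.
\end{lemma}

\begin{pf}
Let $Y$ be the dual hyperoval.
By (\ref{eq:dhosize}) and (\ref{eq:m}),
\[
|Y|=m=\frac{4t^2+2}{3},
\]
and this integer is even.
By Lemma \ref{lem:odd} the integer $D-1$ is even.
So the Gram matrix of $\{e_y\}_{y\in Y}$ is $M=t^{-1}((t-1)I+J)$, and
\begin{equation}\label{eq:det1}
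\det M=t^{-m}(t-1)^{m-1}(t-1+m)=t^{-m}(t-1)^{m-1}\,\frac{(t+1)(4t-1)}{3}.
\end{equation}
The group of nonzero scalars in $\F_4$ has $m$ orbits on $P$, one of size $1$ and $m-1$ of size $3$.
The characteristic functions of these orbits form an orthogonal basis of $V_0$, with Gram determinant $3^{m-1}$.
Since $\psi$ takes the values $\pm1$, each $e_y$ has rational coordinates in this basis.
Let $C$ be the $m\times m$ matrix of these coordinates.
Then
\begin{equation}\label{eq:det2}
\det M=3^{m-1}(\det C)^2.
\end{equation}
From (\ref{eq:det1}) and (\ref{eq:det2}),
\[
(t-1)(t+1)(4t-1)=(3t)^m(t-1)^{2-m}(\det C)^2.
\]
Since $m$ is even, the right-hand side is the square of a rational number.
The left-hand side is an integer, so it is a perfect square.
\end{pf}

\begin{proposition}\label{prop:q2}
If $H(2D-1,4)$ contains a dual hyperoval, then $D=3$.
\end{proposition}

\begin{pf}
The odd integer $t-1$ is coprime to $t+1$, and its greatest common divisor with $4t-1$ divides $3$.
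By Lemma \ref{lem:square}, every prime other than $3$ occurs in $t-1$ with even exponent.
So $t-1$ is an odd square or three times an odd square.
It is therefore congruent to $1$ or $3$ modulo $8$, and $8$ does not divide $t=2^{D-1}$.
Thus $D\leq 3$, and $D=3$ by Lemma \ref{lem:odd}.
\end{pf}

\noindent{\it Proof of Theorem \ref{thm:dho}:}
If a dual hyperoval exists, then $q=2$ by Proposition \ref{prop:q3} and $D=3$ by Proposition \ref{prop:q2}.
Conversely, $H(5,4)$ contains the Mathieu dual hyperoval; see \cite{delfra} or \cite[Example~2]{sheekey}.
\hfill $\Box$

\section{Partial spreads}

In this last section $D$ is even and $D\geq 4$.
Let $Y$ be a partial spread of size $k$.
Its members are at mutual distance $D$, so
\begin{equation}\label{eq:ps-s}
s_1=\frac1k+q^{-D}\Bigl(1-\frac1k\Bigr)\geq q^{-D},\qquad
s_2=\frac1k+\frac1N\Bigl(1-\frac1k\Bigr).
\end{equation}
This time we use part (ii) of Theorem \ref{thm:ineq}, with $r=1$.

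\begin{lemma}\label{lem:ps}
With the above notation,
\[
k<\frac{2m}{q}+2+\frac{q^{5D/2}}{\sqrt k}.
\]
\end{lemma}

\begin{pf}
By Lemma \ref{lem:known}(ii) we have $k\leq m$.
Using this, (\ref{eq:ps-s}), and $(q+1)m=N+q$, we find
\[
s_1-\frac1m\geq q^{-D}\Bigl(1-\frac1k\Bigr)\geq 0,\qquad
s_2-\frac1m=\frac{N-1}{N+q}\cdot\frac{N+q-qk}{Nk}.
\]
Since $1\leq k\leq m$ we have $0<N+q-qk\leq N$.
Also $K-m^{-1}<\kappa+\varepsilon$.
Substitute these estimates into Theorem \ref{thm:ineq}(ii) and multiply by $Nk$.
We obtain
\[
k-2<\frac{(k-1)^2}{k}\leq(N+q-qk)(\kappa+\varepsilon)\leq\kappa(q+1)m-\kappa qk+N\varepsilon.
\]
We have $1+\kappa q=(q+1)/(q-1)$, so solving for $k$ gives
\begin{equation}\label{eq:ps-k}
k<\frac{2m}{q}+2+\frac{q-1}{q+1}\,N\varepsilon.
\end{equation}
Next, $k\leq m\leq N/q$.
By this and (\ref{eq:ps-s}),
\[
\varepsilon^2\leq q^D\Bigl(\frac1N+\frac1k\Bigr)\leq\frac{q+1}{q}\cdot\frac{q^D}{k}
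<\Bigl(\frac{q+1}{q-1}\Bigr)^2\frac{q^D}{k}.
\]
So the last term in (\ref{eq:ps-k}) is less than $q^{5D/2}/\sqrt k$.
\end{pf}

\noindent{\it Proof of Theorem \ref{thm:spread}:}
We may assume that $k\geq q^{5D/3}$.
Then $q^{5D/2}/\sqrt k\leq q^{5D/3}$.
Since $q^{2D-2}\geq q+2$, we also have
\[
\frac mq=\frac{q^{2D-1}+1}{q+1}\leq q^{2D-2}-1.
\]
Lemma \ref{lem:ps} now gives $k<2q^{2D-2}+q^{5D/3}$.
For the last assertion, note that $5D/3\leq 2D-2$ when $D\geq 6$.
\hfill $\Box$

\medskip\noindent
We close by restating the bound for Hermitian rank distance codes, through the correspondence in \cite{glsv}.
For these codes the linear programming bound in \cite{schmidt} is $q^{2D-1}-q^D+q^{D-1}$.

\begin{corollary}
Let $D\geq 4$ be even.
Let $\mathcal C$ be a set of $D\times D$ Hermitian matrices over $\F_{q^2}$ such that the difference of any two distinct members is invertible.
Then $|\mathcal C|+1<2q^{2D-2}+q^{5D/3}$.
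\end{corollary}

\begin{pf}
For $M\in\mathcal C$ the subspace $\{(u,Mu)\mid u\in P\}$ is a generator.
These generators together with $0\oplus P$ form a partial spread of size $|\mathcal C|+1$, to which Theorem \ref{thm:spread} applies.
\end{pf}

\begin{thebibliography}{99}

\bibitem{ace} A. Aguglia, A. Cossidente, and G. L. Ebert.
Complete spans on Hermitian varieties.
{\em Des. Codes Cryptogr.} {\bf 29} (2003), 7--15.

\bibitem{bcn} A. E. Brouwer, A. M. Cohen, and A. Neumaier.
{\it Distance-Regular Graphs.} Springer-Verlag, Berlin, 1989.

\bibitem{bgj} K. Bu, W. Gu, and A. Jaffe.
Discrete quantum Gaussians and central limit theorem.
{\tt arXiv:2302.08423}.

\bibitem{cr} S. Chowla and H. J. Ryser.
Combinatorial problems.
{\em Canad. J. Math.} {\bf 2} (1950), 93--99.

\bibitem{delfra} A. Del Fra.
On $d$-dimensional dual hyperovals.
{\em Geom. Dedicata} {\bf 79} (2000), 157--178.

\bibitem{dempwolff} U. Dempwolff.
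Dimensional dual hyperovals in elliptic and parabolic spaces.
{\em Innov. Incidence Geom.} {\bf 19} (2022), 41--46.

\bibitem{dk} U. Dempwolff and W. M. Kantor.
Orthogonal dual hyperovals, symplectic spreads and orthogonal spreads.
{\em J. Algebraic Combin.} {\bf 41} (2015), 83--108.
{\tt arXiv:1303.4073}.

\bibitem{gerardin} P. G\'erardin.
Weil representations associated to finite fields.
{\em J. Algebra} {\bf 46} (1977), 54--101.

\bibitem{glsv} R. Gow, M. Lavrauw, J. Sheekey, and F. Vanhove.
Constant rank-distance sets of hermitian matrices and partial spreads in hermitian polar spaces.
{\em Electron. J. Combin.} {\bf 21} (2014), Paper 1.26.
{\tt arXiv:1208.1903}.

\bibitem{gnw} D. Gross, S. Nezami, and M. Walter.
Schur--Weyl duality for the Clifford group with applications: property testing, a robust Hudson theorem, and de Finetti representations.
{\em Comm. Math. Phys.} {\bf 385} (2021), 1325--1393.
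{\tt arXiv:1712.08628}.

\bibitem{ihringer} F. Ihringer.
A new upper bound for constant distance codes of generators on Hermitian polar spaces of type $H(2d-1,q^2)$.
{\em J. Geom.} {\bf 105} (2014), 457--464.

\bibitem{isx} F. Ihringer, P. Sin, and Q. Xiang.
New bounds for partial spreads of $H(2d-1,q^2)$ and partial ovoids of the Ree--Tits octagon.
{\em J. Combin. Theory Ser. A} {\bf 153} (2018), 46--53.
{\tt arXiv:1604.06172}.

\bibitem{schmidt} K.-U. Schmidt.
Hermitian rank distance codes.
{\em Des. Codes Cryptogr.} {\bf 86} (2018), 1469--1481.
{\tt arXiv:1702.02793}.

\bibitem{sheekey} J. Sheekey.
Dimensional dual hyperovals in classical polar spaces.
{\tt arXiv:1504.04170}.

\bibitem{vanhove09} F. Vanhove.
The maximum size of a partial spread in $H(4n+1,q^2)$ is $q^{2n+1}+1$.
{\em Electron. J. Combin.} {\bf 16} (2009), Note 13.

\bibitem{vanhove11} F. Vanhove.
Antidesigns and regularity of partial spreads in dual polar graphs.
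{\em J. Combin. Des.} {\bf 19} (2011), 202--216.

\bibitem{yoshiara-polar} S. Yoshiara.
Some remarks on dimensional dual hyperovals of polar type.
{\em Bull. Belg. Math. Soc. Simon Stevin} {\bf 12} (2005), 925--939.

\bibitem{yoshiara-survey} S. Yoshiara.
Dimensional dual arcs: a survey.
In {\it Finite Geometries, Groups, and Computation}, 247--266. Walter de Gruyter, Berlin, 2006.

\end{thebibliography}
\end{document}
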